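\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tho}{\text{\th}}
\newcommand{\K}{\mathcal K}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Recovering the vacuum geometry from Cauchy data for the Teukolsky equation: The rotating case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Teukolsky function $\Psi$ and its derivative $\partial_t\Psi$ can be computed from the perturbed 3-metric and extrinsic curvature of a slice of the Kerr spacetime. We determine the range and the kernel of this map for all $|a|\le M$. Every smooth pair $(\Psi,\partial_t\Psi)$ comes from a real solution of the linearized vacuum constraints. For data with power-law falloff we construct that solution on the slice itself, by inverting one scalar operator. No power of $r$ is lost, and on slices that enter the hole the solution is smooth across the horizon. On Boyer-Lindquist slices the correspondence is one to one, up to nonradiative perturbations. On slices that enter the hole it has an infinite dimensional kernel, which we identify. We also find which compactly supported Teukolsky data have a geometry without tails. Finally, every smooth vacuum perturbation of the Kerr exterior has a Hertz potential up to a nonradiative part, as Prabhu and Wald conjectured for $a=0$, but the potential cannot always be smooth at the bifurcation sphere.
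\end{abstract}

\maketitle

\section{INTRODUCTION AND OVERVIEW}

The Teukolsky equation \cite{T73} is the main tool for computing the radiation emitted by a perturbed rotating black hole. Its integration in the time domain starts from two complex functions, $\Psi$ and $\partial_t\Psi$, on a spacelike slice. General relativity supplies different data: the perturbations $h_{ij}$ and $k_{ij}$ of the 3-metric and the extrinsic curvature, which are subject to constraints and to gauge freedom.

Campanelli and Lousto \cite{CL98} expressed the first set of data in terms of the second for a Schwarzschild background. With Baker, Khanna and Pullin they then did the same for Kerr \cite{CLBKP98}. One thus has a map
\begin{equation}
\mathcal W:\ (h_{ij},k_{ij})\longmapsto(\Psi,\partial_t\Psi).
\label{map}
\end{equation}
These works do not say which pairs are in the range of $\mathcal W$, or what information $\mathcal W$ discards. For instance, one would like to know whether a freely chosen pulse, of the kind evolved in Ref.~\cite{KLPA97}, is the curvature of any asymptotically flat vacuum geometry.

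Much is known about the related problem of metric reconstruction. A Hertz potential generates a vacuum perturbation \cite{C75,KC79,W78}, and it can be found from $\Psi$ mode by mode \cite{LW02,O03,BGL24}. Wald \cite{W73} showed that one Weyl scalar determines a well behaved perturbation, the exceptional modes being the algebraically special ones \cite{CN73,C84}. For $a=0$, Masaood \cite{M20} obtained an isomorphism between the scattering data of the two Weyl scalars. Hollands and Toomani \cite{HT24}, extending Ref.~\cite{GHZ20}, proved that a given solution of the linearized Einstein equations on Kerr has a Hertz potential, under conditions at future null infinity or at the past horizon. Lam, Li and Yunes \cite{LLY26} recently integrated the Einstein equations along the ingoing rays, starting from $\psi_4$, and fixed the integration constants mode by mode at nonzero frequency, with a separate treatment of static fields. In flat space, Hertz potentials with controlled falloff were built from Cauchy data in Ref.~\cite{ABJ14}. To our knowledge there is no such result for arbitrary Teukolsky Cauchy data on Kerr. Also open, as far as we know, is the conjecture of Prabhu and Wald \cite{PW18} that every smooth perturbation of Schwarzschild comes from a smooth Hertz potential, up to gauge and to a change of the Kerr parameters.

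In this paper we show that $\mathcal W$ is onto for every $|a|\le M$. On a slice that crosses the horizon, and for any real $\delta$, arbitrary data with $\psi_4=O(r^{-2-\delta})$ and $\partial_t\psi_4=O(r^{-3-\delta})$ come from a smooth solution of the constraints with $h_{ij}=O(r^{-\delta})$ and $k_{ij}=O(r^{-1-\delta})$. We give this solution explicitly. We then find the kernel of $\mathcal W$, which depends on the kind of slice, and the condition for a compactly supported pulse to have a geometry without tails. The conjecture of Ref.~\cite{PW18} turns out to be true in the open exterior, even with rotation, and false if smoothness at the bifurcation sphere is required. We use neither mode stability nor any estimate of decay in time.

The method is to integrate the Hertz potential along the ingoing rays, starting at the initial slice. The error made in this way is a cubic polynomial in $r$ that depends locally on the Cauchy data. It is removed by inverting a $4\times4$ matrix of commuting operators on the slice. Several ingredients are known. The cubic ambiguity of the potential appears in Refs.~\cite{O03,HT24}, and the relation of the Teukolsky-Starobinsky constant to polynomial solutions appears in Refs.~\cite{C84,F09}. That constant also governs the integration constants in Ref.~\cite{LLY26}, and the positivity of its angular part is used in Refs.~\cite{CT21,HK26}. What we add is the reduction to the slice, the inversion with control of the falloff, and their consequences.

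Section II fixes the classes of data and then treats existence, uniqueness and compact support. Section III discusses the scope of the results. Appendix A contains the analysis of the operator to be inverted, and Appendix B deals with the bifurcation sphere.

We take $G=c=1$, $M>0$ and $|a|\le M$. The signature is $(-+++)$, and the Geroch-Held-Penrose (GHP) conventions are those of Ref.~\cite{WKD24}. We write $\Delta=r^2-2Mr+a^2$, $\zeta=r-ia\cos\theta$ and $r_+=M+\sqrt{M^2-a^2}$. A bar means complex conjugation, and a prime on $\Delta$ or $R$ means a derivative. Smoothness on the sphere is always that of spin-weighted functions. Metric perturbations are real, so the maps between data are linear over the real numbers.

\section{VACUUM GEOMETRY FROM TEUKOLSKY DATA}

We use ingoing Kerr coordinates $(v,r,\theta,\varphi)$, with $v=t+r_*$ and $dr_*/dr=(r^2+a^2)/\Delta$. The principal tetrad
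\begin{equation}
\begin{gathered}
l=\frac1{|\zeta|^2}\Big[(r^2+a^2)\partial_v+\frac\Delta2\partial_r+a\partial_\varphi\Big],\qquad n=-\partial_r,\\
m=\frac1{\sqrt2\,\zeta}\Big[\partial_\theta+\frac i{\sin\theta}\partial_\varphi+ia\sin\theta\,\partial_v\Big]
\end{gathered}
\label{tetrad}
\end{equation}
is regular on the future horizon. In this tetrad let $\psi=\psi_4$ and $\chi=\zeta^4\psi_0$. In terms of the usual Teukolsky functions of spin $\mp2$ one has $\psi=4\Delta^{-2}\Psi_{-2}$ and $\chi=\Delta^2\Psi_{+2}/4$. The function $\Psi$ in Eq.~(\ref{map}) will be $\Psi_{-2}$.

On functions of spin weight 2 we introduce the commuting operators $T=\partial_v$, $Z=a^2\partial_v+a\partial_\varphi$ and
\begin{equation}
\begin{aligned}
\Lambda&=\Lambda_0-a^2\sin^2\theta\,T^2+4ia\cos\theta\,T-2aT\partial_\varphi,\\
\Lambda_0&=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta-\frac{(\partial_\varphi+2i\cos\theta)^2}{\sin^2\theta}+2.
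\end{aligned}
\label{Lambda}
\end{equation}
The eigenvalues of $\Lambda_0$ are $(\ell-1)(\ell+2)\ge4$. The vacuum Teukolsky equations become $\mathcal O_+\chi=0$ and $\mathcal O_-\bar\psi=0$, where
\begin{equation}
\begin{aligned}
\mathcal O_+&=\Delta\partial_r^2+(2r^2T+2Z-\Delta')\partial_r-6rT-\Lambda,\\
\mathcal O_-&=\Delta\partial_r^2+(2r^2T+2Z+3\Delta')\partial_r+10rT+4-\Lambda.
\end{aligned}
\label{teuk}
\end{equation}
The Leibniz rule gives
\begin{equation}
\partial_r^4\,\mathcal O_+=\mathcal O_-\,\partial_r^4.
\label{inter}
\end{equation}
We also need
\begin{equation}
\begin{gathered}
L_s=\partial_\theta+\frac i{\sin\theta}\partial_\varphi+ia\sin\theta\,T-s\cot\theta,\qquad
\mathcal L=L_1L_0L_{-1}L_{-2},\\
Jf=\mathcal L\bar f,\qquad A_\pm=J\pm12MT.
\end{gathered}
\end{equation}
The operator $J$ is antilinear and preserves spin weight 2. It commutes with $T$ and $Z$, and $J^2=\mathcal L\mathcal L^*$, where the star is the formal adjoint on $\mathbb R_v\times S^2$. In the tetrad (\ref{tetrad}) one has $\tho'=-\partial_r$ and, on GHP type $\{p,q\}$, $\eth=(\sqrt2\zeta)^{-1}\zeta^{-p}L_s\zeta^p$. Hence $\zeta^4\eth^4\bar f=Jf/4$ when $f$ has the type of $\psi_0$.

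We shall use three published results, which we state in this notation.

(i) The angular Teukolsky-Starobinsky identities \cite{TP74,C83} are
\begin{equation}
J\Lambda=\Lambda J,\qquad
J^2=[\Lambda(\Lambda+2)+12TZ]^2+16TZ\Lambda^2-96a^2T^2\Lambda.
\label{angular}
\end{equation}
They are usually stated for spheroidal modes of real frequency, on which $TZ=a\omega(m-a\omega)$. These modes are complete, so the identities hold between differential operators.

(ii) If $\mathcal O_+\Phi=0$, then
\begin{align}
h_{\mu\nu}[\Phi]={}&-2n_\mu n_\nu(\eth'-\tau')(\eth'+3\tau')\Phi
-2\bar m_\mu\bar m_\nu(\tho'-\rho')(\tho'+3\rho')\Phi\nonumber\\
&+2n_{(\mu}\bar m_{\nu)}\big[(\tho'-\rho'+\bar\rho')(\eth'+3\tau')
+(\eth'-\tau'+\bar\tau)(\tho'+3\rho')\big]\Phi+\text{c.c.}
\label{hertz}
\end{align}
solves the linearized vacuum equations \cite{C75,KC79,W78}. Its Weyl scalars are (Ref.~\cite{WKD24}, Eqs.~(34e)--(34h))
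\begin{equation}
\bar\psi=\partial_r^4\Phi,\qquad 4\chi=A_+\Phi.
\label{weyl}
\end{equation}

(iii) Every real vacuum perturbation obeys the Teukolsky-Starobinsky identities between $\psi_0$ and $\psi_4$ (Ref.~\cite{AAB19}; Ref.~\cite{WKD24}, Eqs.~(47) and (48)). When $\psi=0$ they reduce to
\begin{equation}
\partial_r^4\chi=0,\qquad A_-\chi=0.
\label{TS}
\end{equation}

We call a perturbation {\it nonradiative} if $\psi=\chi=0$. By Wald's theorem \cite{W73}, such a perturbation is a gauge transformation plus a change of the Kerr parameters, once the NUT and acceleration perturbations, which are singular on the axis, are excluded. This fact serves only to interpret our results.

The initial slice $\Sigma$ will be a graph $r=R(v)$ with $R'>0$, so that $(v,\theta,\varphi)$ are coordinates on it. It is spacelike when
\begin{equation}
\Gamma\equiv\Delta(R)-2(R^2+a^2)R'+a^2R'^2\sin^2\theta<0.
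\label{Gamma}
\end{equation}
We consider two kinds. The {\it Boyer-Lindquist slice} $t=0$ has $v=r_*(R)\in\mathbb R$. A {\it penetrating slice} has $v>v_0$ and $0<R(v_0)<r_+$. On it we require $R$ to be smooth, with $R'>0$ and $\Gamma<0$, up to $v_0$, and $\partial_v^j(R'-1)=O(v^{-1-j})$ for all $j\ge0$. One example is $R=v$. Others coincide with $t=0$ outside any given radius larger than $r_+$.

All fields are defined on the domain of dependence $\mathcal U$ of $\Sigma$ in the region $r>\inf R$. For the Boyer-Lindquist slice this is the whole exterior. The lines of constant $(v,\theta,\varphi)$ are null geodesics that meet $\Sigma$ once, so each of them intersects $\mathcal U$ in an interval.

To describe the falloff, we say that a smooth function $f$ on $\Sigma$ is in $\mathcal S^p$ if, for every $j$, $T^jf$ and all its angular derivatives are $O(v^{p-j})$ as $v\to+\infty$. At the other end, $f$ must be smooth up to $v_0$ on a penetrating slice. On the Boyer-Lindquist slice it must decrease rapidly as $v\to-\infty$, that is, faster than any power together with all its derivatives. A smooth field $F$ on $\mathcal U$ has {\it order} $p$ if $\partial_r^kF|_\Sigma\in\mathcal S^{p-k}$ for all $k$. Since
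\begin{equation}
(\partial_vF)|_\Sigma=T(F|_\Sigma)-R'\,\partial_rF|_\Sigma,
\label{chain}
\end{equation}
each GHP derivative lowers the order by one. So does each GHP spin coefficient.

Let $\mathcal V_\delta$ be the space of data $(h_{ij},k_{ij})$ of vacuum perturbations whose tetrad components have order $-\delta$, and let $\mathcal N_\delta$ be its nonradiative subspace. Let $\mathcal D_\delta$ be the space of Cauchy data of solutions $\psi$ of the Teukolsky equation of order $-2-\delta$. Counting orders shows that $\mathcal W$ maps $\mathcal V_\delta$ to $\mathcal D_\delta$. We also allow $\delta=-\infty$, meaning that no condition at all is imposed as $v\to\pm\infty$.

On a penetrating slice these are the usual classes,
\begin{equation}
\begin{aligned}
\mathcal D_\delta:&\quad \psi=O(r^{-2-\delta}),\quad \partial_t\psi=O(r^{-3-\delta}),\quad\text{otherwise arbitrary},\\
\mathcal V_\delta:&\quad h_{ij}=O(r^{-\delta}),\quad k_{ij}=O(r^{-1-\delta}),\quad\text{solving the linearized constraints}.
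\end{aligned}
\label{classes}
\end{equation}
Here the components are asymptotically Cartesian, and each derivative gains a power of $r$. To see this, use $x=r-R(v)$ as a coordinate in place of $r$. The coefficient of $\partial_x^2$ in Eq.~(\ref{teuk}) is then $\Gamma\sim-r^2$ on $\Sigma$. The coefficient of $\partial_x$ maps $\mathcal S^p$ to $\mathcal S^{p+1}$, and the remaining terms preserve $\mathcal S^p$. Repeated differentiation in $x$ gives $\partial_r^k\psi|_\Sigma\in\mathcal S^{-2-\delta-k}$ by induction. For the metric, evolve the data in the Lorenz gauge \cite{FH13}, with vanishing initial perturbations of the lapse and shift. The gauge condition makes their time derivatives $O(r^{-1-\delta})$, and the same induction applies to the wave equation for $h_{\mu\nu}$. On the Boyer-Lindquist slice, this argument shows that the classes contain all data (\ref{classes}) that vanish near the horizon.

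\subsection{Existence of the geometry}

Take any element of $\mathcal D_\delta$, and let $\psi$ be its evolution. Using Eq.~(\ref{chain}) we write the data as
\begin{equation}
u_0=\bar\psi|_\Sigma,\qquad
u_1=\partial_r\bar\psi|_\Sigma=\frac{Tu_0-\partial_t\bar\psi|_\Sigma}{R'}.
\label{u}
\end{equation}
By (ii), it is enough to solve $\partial_r^4\Phi=\bar\psi$ and $\mathcal O_+\Phi=0$ simultaneously. The general solution of the first equation is
\begin{equation}
\Phi=\Phi_0+P,\qquad
\Phi_0=\frac16\int_{R(v)}^r(r-s)^3\,\bar\psi(v,s,\theta,\varphi)\,ds,\qquad
P=\sum_{k=0}^3p_k\,r^k,
\end{equation}
where the $p_k$ depend on $(v,\theta,\varphi)$.

Equation (\ref{inter}) gives $\partial_r^4\mathcal O_+\Phi_0=0$. Thus $\mathcal O_+\Phi_0$ is a cubic polynomial along each ray, and it equals its own Taylor polynomial at $\Sigma$. We compute it by inserting $\Phi_0=u_0x^4/24+u_1x^5/120+O(x^6)$ in Eq.~(\ref{teuk}), with $\partial_rx=1$ and $Tx=-R'$. The result, exact throughout $\mathcal U$, is
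\begin{equation}
\mathcal O_+\Phi_0=\frac12\Gamma u_0\,(r-R)^2+\frac16(\Gamma u_1+Bu_0)(r-R)^3\equiv\sum_{k=0}^3c_k\,r^k,
\label{source}
\end{equation}
where
\begin{align}
B={}&2(R^2+a^2-a^2R'\sin^2\theta)\,T+2a(1-R')\partial_\varphi\nonumber\\
&+4(R-M)-6RR'-a^2R''\sin^2\theta+4iaR'\cos\theta.
\end{align}
The $c_k$ are local expressions in the Cauchy data. Multiplication by $R$ and the operator $B$ raise the exponent of $\mathcal S^p$ by one, and multiplication by $\Gamma$ raises it by two. Therefore
\begin{equation}
c_k\in\mathcal S^{2-\delta-k}.
\label{corder}
\end{equation}

The operator $\mathcal O_+$ preserves cubic polynomials, because for $f$ independent of $r$
\begin{align}
\mathcal O_+(r^kf)=\big\{&2(k-3)r^{k+1}T+r^k[k(k-3)-\Lambda]\nonumber\\
&+2kr^{k-1}[Z+(2-k)M]+k(k-1)a^2r^{k-2}\big\}f.
\end{align}
The equation $\mathcal O_+\Phi=0$ is therefore equivalent to a system on $\Sigma$,
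\begin{equation}
Np=c,\qquad
N=\begin{pmatrix}
\Lambda&-2(Z+M)&-2a^2&0\\
6T&\Lambda+2&-4Z&-6a^2\\
0&4T&\Lambda+2&-6(Z-M)\\
0&0&2T&\Lambda
\end{pmatrix},
\label{system}
\end{equation}
with rows and columns numbered from 0 to 3. The entries of $N$ commute, so its determinant and its adjugate matrix $\adj N$ are defined as usual. The leading principal minors of sizes two and three are
\begin{equation}
d_2=\Lambda(\Lambda+2)+12T(Z+M),\qquad d_3=(\Lambda+2)d_2+16TZ\Lambda-48a^2T^2.
\end{equation}
The determinant is $\Lambda d_3+12T(Z-M)d_2-48a^2T^2\Lambda$. Comparing with Eq.~(\ref{angular}), we find
\begin{equation}
\K\equiv\det N=\mathcal L\mathcal L^*-144M^2T^2=A_+A_-=A_-A_+.
\label{K}
\end{equation}
This is the radial Teukolsky-Starobinsky constant, now acting as an operator {\it on the slice}, where $v$ plays the role of a radial coordinate.

Appendix A proves the following properties of $\K$ on $\mathbb R\times S^2$. In them $\mathcal S^p$ includes rapid decrease as $v\to-\infty$.

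(a) $\K$ is bijective on rapidly decreasing functions, on tempered distributions, and on every $\mathcal S^p$.

(b) A solution of $\K f=0$ on $I\times S^2$, with $I$ an open interval, vanishes identically if it vanishes over an open subinterval.

(c) $\K$ maps the space of all smooth functions onto itself.

(d) The rapidly decreasing solutions of $\K f=0$ on a half line $v\ge v_0$ form an infinite dimensional space.

Let $\delta$ be finite. If the slice is penetrating, we first continue the $c_k$ smoothly to $v<v_0$, so that they vanish for $v<v_0-1$. This can be done linearly \cite{S64}. By (a), the system (\ref{system}) is solved by
\begin{equation}
p=\K^{-1}(\adj N)\,c.
\label{solution}
\end{equation}

It remains to check the falloff. Let $E=\operatorname{diag}(1,T,T^2,T^3)$, and treat $T$, $Z$ and $\Lambda$ as indeterminates. The matrix $\tilde N=E^{-1}NE$ has polynomial entries, and $\adj N=E(\adj\tilde N)E^{-1}$. Hence $(\adj N)_{jk}$ contains the factor $T^{j-k}$ when $j>k$. It follows that every entry $(\adj N)_{jk}$ maps $\mathcal S^{2-\delta-k}$ into $\mathcal S^{2-\delta-j}$. Equation (\ref{corder}) and property (a) now give $p_j\in\mathcal S^{2-\delta-j}$. On $\Sigma$, the derivative $\partial_r^k\Phi$ equals $\partial_r^kP$ for $k\le3$ and $\partial_r^{k-4}\bar\psi$ for $k\ge4$. So $\Phi$ has order $2-\delta$, and $h[\Phi]$ is a vacuum perturbation of order $-\delta$ with the prescribed $\psi$.

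For $\delta=-\infty$ we use (c) to solve $\K g_k=c_k$, and we take $p=(\adj N)g$.

Finally, the data of $h[\Phi]$ involve at most three derivatives of $\Phi$, while $\Phi_0$ vanishes to fourth order on $\Sigma$. They can thus be computed from $P$ alone, and the evolution of $\psi$ drops out. We have proved the following.

\medskip\noindent{\bf Result 1.} {\it On both kinds of slice, and for every $\delta\in\mathbb R\cup\{-\infty\}$, the map $\mathcal W:\mathcal V_\delta\to\mathcal D_\delta$ is onto. For finite $\delta$ a linear right inverse is given by
\begin{equation}
(h_{ij},k_{ij})=\text{the data induced on $\Sigma$ by }h\Big[\sum_{k=0}^3p_kr^k\Big],
\label{final}
\end{equation}
with $p$ obtained from Eqs.~(\ref{u}), (\ref{source}) and (\ref{solution}).}
\medskip

A simple check is the stationary solution $\Phi=\Delta^2Y$, with $Y={}_2Y_{20}$. It has $u_0=24Y$, $u_1=0$ and $P=(\Delta^2-x^4)Y$. Then $p_3=4(R-M)Y$ and $Tp_2=-12RR'Y$, and the last row of $Np$ is $2Tp_2+\Lambda p_3=4BY$. This agrees with the value of $c_3$ in Eq.~(\ref{source}).

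\subsection{Uniqueness of the geometry}

We begin with a remark. On the smooth solutions of $\K f=0$ over an interval, $T$ is bijective. It is injective because on functions independent of $v$ the operator $\K$ reduces to $\Lambda_0^2(\Lambda_0+2)^2$, which is invertible. To see that it is onto, take any primitive $f_1$ of $f$. Then $\K f_1$ is independent of $v$, and we cancel it by adding to $f_1$ a function of the angles. The inverse $T^{-1}$ so defined commutes with $A_\pm$ and with the entries of $N$. If $f$ decreases rapidly as $v\to+\infty$, then $T^{-1}f=-\int_v^\infty f\,dv$ does too.

Let $\mathcal A$ be the space of smooth solutions on $\Sigma$ of
\begin{equation}
A_-f=\mathcal L\bar f-12M\partial_vf=0.
\label{special}
\end{equation}
They are taken smooth up to $v_0$ on a penetrating slice, and rapidly decreasing when $\delta$ is finite.

Suppose that an element of $\mathcal V_\delta$ has vanishing Teukolsky data. Then $\psi=0$ in $\mathcal U$. Equation (\ref{TS}) and $\mathcal O_+\chi=0$ give
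\begin{equation}
\chi=\sum_{k=0}^3q_kr^k,\qquad Nq=0,\qquad A_-q_k=0,
\label{q}
\end{equation}
and so $\K q_k=0$. If $\delta$ is finite, the $q_k$ grow at most like a power, since they are combinations of the $\partial_r^j\chi|_\Sigma$ with coefficients polynomial in $R$. On the Boyer-Lindquist slice, (a) then forces $q=0$. On a penetrating slice, let $\eta(v)$ vanish near $v_0$ and equal 1 for large $v$. Then $\K(\eta q_k)$ is smooth with compact support, and (a) shows that $q_k$ decreases rapidly. In all cases $q_3\in\mathcal A$.

The coefficient $q_3$ determines $\chi$. Indeed, if $q_3=0$, the last row of $Nq=0$ gives $Tq_2=0$, so $q_2=0$ by the remark. The two preceding rows then give $q_1=0$ and $q_0=0$ in the same way.

Conversely, every $f\in\mathcal A$ occurs. Since $(\adj N)_{30}=-48T^3$, the functions
\begin{equation}
q_k=-\frac1{48}(\adj N)_{k0}\,T^{-3}f
\end{equation}
satisfy $Nq=0$, $A_-q_k=0$ and $q_3=f$. The potential
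\begin{equation}
\Phi_f=\frac1{6M}\sum_{k=0}^3r^k\,T^{-1}q_k
\label{Phif}
\end{equation}
obeys $\mathcal O_+\Phi_f=0$ and $A_+\Phi_f=24MT\Phi_f$. By Eq.~(\ref{weyl}), $h[\Phi_f]$ has $\psi=0$ and $\chi=\sum q_kr^k$. Its data belong to $\mathcal V_\delta$.

On a penetrating slice $\mathcal A$ is infinite dimensional. To see this, let $g$ be one of the solutions in (d). Then $A_+g\in\mathcal A$. Since $A_-(if)=-iA_+f$, we also have $iA_-g\in\mathcal A$. Thus $24MTg=A_+g-A_-g$ lies in $\mathcal A+i\mathcal A$, and $T$ is injective on these solutions.

Lastly, take any vacuum perturbation $h$ of order $-\delta$, and construct $\Phi$ from its Teukolsky data as in Sec.~II\,A. The difference $h-h[\Phi]$ has $\psi=0$, so it has the same $\chi$ as some $h[\Phi_f]$. Then $h-h[\Phi+\Phi_f]$ is nonradiative. We collect these conclusions.

\medskip\noindent{\bf Result 2.} {\it For every $\delta\in\mathbb R\cup\{-\infty\}$ the sequence
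\begin{equation}
0\longrightarrow\mathcal A\longrightarrow\mathcal V_\delta/\mathcal N_\delta
\stackrel{\mathcal W}{\longrightarrow}\mathcal D_\delta\longrightarrow0
\end{equation}
is exact. On the Boyer-Lindquist slice with finite $\delta$ one has $\mathcal A=0$, so $\mathcal W$ is an isomorphism. On a penetrating slice $\mathcal A$ is infinite dimensional. In all cases, every vacuum perturbation of order $-\delta$ is the sum of a nonradiative one and of some $h[\Phi]$, with $\mathcal O_+\Phi=0$ and $\Phi$ of order $2-\delta$. In particular, every smooth vacuum perturbation of the region $r>r_+$ has this form with a smooth $\Phi$, without any boundary condition.}

\subsection{Data of compact support}

Consider Teukolsky data on the Boyer-Lindquist slice with support in a shell $v_1\le v\le v_2$, and fix a finite $\delta$. By Result 2 their geometry is unique up to $\mathcal N_\delta$. We say that it has {\it no tails} if it is nonradiative in a neighborhood of the part of $\Sigma$ outside some compact set. This is necessary for the data to come from $(h_{ij},k_{ij})$ of compact support.

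The last component of Eq.~(\ref{solution}) is $\K p_3=\sigma$, where
\begin{equation}
\sigma=-48T^3c_0+8\Lambda T^2c_1-2Td_2\,c_2+d_3\,c_3
\label{sigma}
\end{equation}
is supported in the shell. Near $\Sigma$ and outside the shell we have $\Phi=P$. There $4\chi=A_+P$ is a cubic solution of the Teukolsky equation with leading coefficient $f=A_+p_3$. By (a), $f$ is the only rapidly decreasing solution of
\begin{equation}
A_-f=\sigma.
\label{tail}
\end{equation}
We saw that the leading coefficient determines a cubic solution. The tails are therefore absent exactly when $f$ has compact support.

For $a=0$ the condition is explicit. On the multipole $\ell$ one has $J^2=D_\ell^2$, with $D_\ell=(\ell-1)\ell(\ell+1)(\ell+2)$. The multipole splits into two real subspaces, the two parities, on which $J=\pm D_\ell$. Equation (\ref{tail}) becomes $(\pm D_\ell-12M\partial_v)f_{\ell\pm}=\sigma_{\ell\pm}$. Its decaying solution has compact support, and is then supported in the shell, if and only if
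\begin{equation}
\int e^{\mp\omega_\ell v}\,\sigma_{\ell\pm}\,dv=0,\qquad \omega_\ell=\frac{D_\ell}{12M}.
\label{moments}
\end{equation}
Otherwise $f$ has a tail proportional to $e^{-\omega_\ell|r_*|}$. It points toward the horizon for one parity and toward infinity for the other.

Tails occur for every $a$. Take a nonzero rapidly decreasing solution $f$ of Eq.~(\ref{special}) on $v\ge v_1$. Multiply the Cauchy data of $\Phi_f$ by a function of $v$ that rises from 0 to 1 inside the shell, and evolve them with $\mathcal O_+$. The metric (\ref{hertz}) of this potential has data in $\mathcal V_\delta$, and its Teukolsky data are supported in the shell. For $v>v_2$ the leading coefficient of its $\chi$ is $f$, which by (b) vanishes on no half line. The construction is linear in $f$, and $f$ ranges over an infinite dimensional space. This gives our third result.

\medskip\noindent{\bf Result 3.} {\it Compactly supported Teukolsky data on the Boyer-Lindquist slice have a geometry without tails if and only if $\sigma=A_-f$ for some smooth $f$ of compact support. For $a=0$ this is equivalent to the conditions (\ref{moments}) for all $\ell\ge2$ and both signs. For every $|a|\le M$ and every shell, the data without tails have infinite codimension among the data supported in that shell.}

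\section{DISCUSSION}

The relations of Refs.~\cite{CL98,CLBKP98} take a solution of the constraints to a pair $(\Psi,\partial_t\Psi)$. We have shown that the constraints place no restriction on this pair, and Eq.~(\ref{final}) takes it back to a geometry with the matching falloff. The pair can therefore serve as free, gauge invariant data for the linearized constraints on Kerr. The only nonlocal step is the inversion of $\K$. For $a=0$ it is the convolution of each multipole with $e^{-\omega_\ell|v|}/(24MD_\ell)$. Zero frequency needs no separate treatment, because $\K$ is strictly positive there. This is what allows data with slow power-law falloff.

Two consequences matter for time domain computations. First, a localized pulse in $\Psi$ does describe a vacuum geometry, but in general not a localized one. Outside the pulse there is an algebraically special field with $\psi_4=0$ and $\psi_0\ne0$. Second, on a slice that enters the hole, regularity and asymptotic flatness do not suffice for $\psi_4$ to determine the perturbation. The missing information is exactly one decaying solution of Eq.~(\ref{special}). For $a=0$ these solutions are superpositions of the known modes proportional to $e^{-\omega_\ell v}$ \cite{CN73,C84}.

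Together with Wald's theorem, the last statement of Result 2 proves the conjecture of Ref.~\cite{PW18} in the open exterior and extends it to Kerr. That reference uses the other radiation gauge, which is related to ours by the $t$-$\varphi$ reflection. Appendix B shows that the conjecture fails if the potential must be smooth at the bifurcation sphere. The counterexample does not affect the approximation of compactly supported perturbations that is also discussed in Ref.~\cite{PW18}.

Our results are linear and concern smooth vacuum data. We have not counted how many derivatives the inversion loses. On the Boyer-Lindquist slice the reconstructed metric decreases rapidly as $r_*\to-\infty$ in the tetrad (\ref{tetrad}), but we do not claim that it is smooth at the bifurcation sphere. When regularity at the future horizon is needed, one should use a penetrating slice. Equations (\ref{source}) and (\ref{system}) hold on hyperboloidal slices as well, but the falloff there requires a separate study.

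\appendix

\section{INVERSION OF THE OPERATOR $\K$}

We prove here the properties (a)--(d) used in Sec.~II. Let $\|\cdot\|_\nu$ be the norm of the Sobolev space $H^\nu$ of spin weight 2 on the sphere, and write $\langle\omega\rangle=(1+\omega^2)^{1/2}$.

\subsection{Invertibility and falloff}

The Fourier transform in $v$ replaces $T$ by $-i\omega$. It turns $\K$ into
\begin{equation}
\K(\omega)=\mathcal L(\omega)\mathcal L(\omega)^*+144M^2\omega^2,\qquad
\mathcal L(\omega)=e^{a\omega\cos\theta}\mathcal L(0)\,e^{-a\omega\cos\theta}.
\end{equation}
For real $\omega$ this is a self-adjoint elliptic operator of order eight on the sphere. Since $D_\ell\ge24$, we have $\|\mathcal L(0)^*Y\|_0\ge24\|Y\|_0$ for every smooth $Y$. Hence
\begin{equation}
(Y,\K(\omega)Y)\ge\big(576\,e^{-4|a\omega|}+144M^2\omega^2\big)\|Y\|_0^2
\ge C^{-1}\langle\omega\rangle^2\|Y\|_0^2,
\label{positive}
\end{equation}
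and $\K(\omega)$ is invertible. The last inequality uses $M>0$.

The difference $\K(\omega)-\K(0)$ has order at most seven, and its coefficients are polynomials of degree at most eight in $\omega$. The elliptic estimate for $\K(0)$ gives, for each integer $\nu\ge0$,
\begin{equation}
\|Y\|_{\nu+8}\le C\big(\|\K(\omega)Y\|_\nu+\langle\omega\rangle^8\|Y\|_{\nu+7}\big).
\end{equation}
We insert $\|Y\|_{\nu+7}\le\epsilon\|Y\|_{\nu+8}+C\epsilon^{-\nu-7}\|Y\|_0$, with $\epsilon$ a small multiple of $\langle\omega\rangle^{-8}$, and use Eq.~(\ref{positive}). This bounds the norm of $\K(\omega)^{-1}:H^\nu\to H^{\nu+8}$ by a power of $\langle\omega\rangle$. The identity $\partial_\omega\K^{-1}=-\K^{-1}(\partial_\omega\K)\K^{-1}$ gives a polynomial bound for each derivative in $\omega$. Multiplication by $\K(\omega)^{-1}$ therefore preserves the rapidly decreasing functions. So $\K$ has a continuous inverse on them and, by duality, on tempered distributions.

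Now fix $\nu$, $p$ and $b>0$. Let $w(v)=\langle v\rangle^p$ for $v\ge0$ and $w(v)=\langle v\rangle^{-b}$ for $v\le0$, so that
\begin{equation}
w(v-s)\le C\langle s\rangle^{|p|+b}\,w(v).
\end{equation}
Choose an integer $j>|p|+b+1$. For a large enough integer $k$, the function $\langle\omega\rangle^{-2k}\K(\omega)^{-1}$ and its first $j$ derivatives are integrable in the operator norm of $H^\nu$. Its inverse Fourier transform $\mathcal G(v)$ is then $O(\langle v\rangle^{-j})$ in that norm. From $\K^{-1}f=\mathcal G*(1-T^2)^kf$ we get
\begin{equation}
\sup_v\frac{\|\K^{-1}f(v)\|_\nu}{w(v)}\le C\sup_v\frac{\|(1-T^2)^kf(v)\|_\nu}{w(v)}.
\end{equation}
Since $\K^{-1}$ commutes with $T$, the same estimate applies to each derivative of $f$ in $v$, with $p$ lowered accordingly. As $\nu$ and $b$ are arbitrary, $\K^{-1}$ preserves $\mathcal S^p$. This proves (a).

\subsection{Unique continuation}

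Let $f$ be a distribution on $I\times S^2$ with $\K f=0$. After mollifying in $v$ and slightly shrinking $I$, we may assume that $f$ is smooth in $v$ with values in some $H^{-\nu}$. In the equation $\K(0)f=[\K(0)-\K]f$, the left side is elliptic of order eight on the sphere and the right side has angular order at most seven. By iteration, $f$ is smooth.

For $a=0$ each multipole solves an ordinary differential equation with constant coefficients, and (b) follows. For $a\ne0$ take one azimuthal mode of $f$. On it $\K$ is an operator in $(v,\theta)$ with principal part $(\partial_\theta^2+a^2\sin^2\theta\,\partial_v^2)^4$. This operator is elliptic with analytic coefficients on $I\times(0,\pi)$, so the mode is real analytic there. If it vanishes over a subinterval, it vanishes everywhere. Removing the mollifier proves (b), for distributions as well.

\subsection{Sources of arbitrary growth}

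We follow Malgrange's duality argument \cite{M56}. A continuous linear map of Fr\'echet spaces is onto if its transpose is injective and has weak-$*$ closed range. Moreover, closedness need only be checked on the polars of neighborhoods of zero (Ref.~\cite{Tr67}, Chap.~37). In our case the transpose is $\K$ acting on distributions of compact support, and it is injective by (a).

The elements of a polar have support in a fixed set $|v|\le b$. Let $g$ have such support. By (a) and (b), $g$ is the image of a compactly supported distribution if and only if $\K^{-1}g$ is supported in $|v|\le b$. This means that $(g,\K^{-1}\phi)=0$ for every test function $\phi$ supported in $|v|>b$. Each $\K^{-1}\phi$ is smooth, so this condition is weak-$*$ closed. This proves (c).

\subsection{Solutions on a half line}

By translation we may take $v_0=0$. Let $\eta_\epsilon\ge0$ be smooth, of unit integral, and supported in $-2\epsilon\le v\le-\epsilon$. Let $Y$ range over a finite dimensional space $X$ of smooth functions on the sphere. The function $g=\K^{-1}(\eta_\epsilon Y)$ decreases rapidly and solves $\K g=0$ for $v\ge0$. By Eq.~(\ref{positive}) and dominated convergence,
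\begin{equation}
(Y,g(0))\longrightarrow\frac1{2\pi}\int(Y,\K(\omega)^{-1}Y)\,d\omega\qquad(\epsilon\to0).
\end{equation}
The limit is a positive definite form on $X$. So for small $\epsilon$ the map $Y\mapsto g|_{v\ge0}$ is injective on $X$. The dimension of $X$ is arbitrary, and (d) follows.

\section{THE BIFURCATION SPHERE}

Let $|a|<M$, and set $\kappa=(r_+-M)/(2Mr_+)$ and $\Omega=a/(2Mr_+)$. Then $\kappa\le1/(4M)$ and $0\le a\Omega\le1/2$. The functions $V=e^{\kappa v}$, $U=(r_+-r)/V$, $\theta$ and $\varphi-\Omega v$ are smooth coordinates of Kruskal type near the bifurcation sphere $U=V=0$. The tetrad $(V^{-1}l,Vn,m)$ is regular there. Hence $V^{-2}\chi$ is smooth for a smooth perturbation. A potential is smooth in the regular tetrad when $V^{-2}\Phi$ is smooth.

\subsection{Uniqueness for smooth perturbations}

Consider a vacuum perturbation that is smooth at the bifurcation sphere. Assume that on $t=0$ it grows, with its derivatives, at most like a power of $r$, and that its Teukolsky data vanish. Then Eq.~(\ref{q}) holds. Write $\chi=\sum_{k=0}^3 b_k(r-r_+)^k$, so that $\K b_k=0$.

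On the slice, as $V\to0$, we have $\partial_r^k\chi=O(V^{2-k})$ and $R-r_+=O(V^2)$. Hence $b_k=O(V^{2-k})$. The coefficients $b_0$, $b_1$ and $b_2$ are therefore tempered, and they vanish by (a). The equation $\mathcal O_+[(r-r_+)^3b_3]=0$ now reduces to
\begin{equation}
(T+\Omega\partial_\varphi+\kappa)b_3=0,\qquad(\Lambda-6r_+T)b_3=0.
\end{equation}

By the first equation, the azimuthal mode $m$ of $b_3$ is $e^{-i\omega v}Y$, with $\omega=m\Omega-i\kappa$. Suppose $Y\ne0$, and let brackets denote expectation values in $Y$. The second equation gives
\begin{equation}
\langle\Lambda_0\rangle+a^2\omega^2\langle\sin^2\theta\rangle+4a\omega\langle\cos\theta\rangle-2am\omega=-6r_+(\kappa+im\Omega).
\label{expect}
\end{equation}
Its imaginary part is
\begin{equation}
\frac{3am}M=\kappa a\Big[4\langle\cos\theta\rangle-2m\big(1-a\Omega\langle\sin^2\theta\rangle\big)\Big].
\end{equation}
For $a\ne0$ this implies $3|m|\le1+|m|/2$, so $m=0$. Thus $m\Omega=0$ in every case. The real part of the left side of Eq.~(\ref{expect}) is then at least $4-a^2\kappa^2>0$, while the right side is negative. This contradiction shows that $\chi=0$.

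\subsection{A perturbation without a smooth potential}

Take $a=0$, so that $12MT=3V\partial_V$ on the future horizon $U=0$. If $\Phi$ is smooth in the regular tetrad, its restriction to the horizon has a Taylor series $\sum\Phi^{(j)}V^j$ at $V=0$. So does the restriction of $\chi$, and Eq.~(\ref{weyl}) gives $4\chi^{(j)}=(J+3j)\Phi^{(j)}$. On the quadrupole $J^2=24^2$. Therefore the quadrupole part of $\chi^{(8)}$ must satisfy
\begin{equation}
(J-24)\,\chi^{(8)}_{\ell=2}=0.
\label{obstruction}
\end{equation}
Adding a nonradiative perturbation does not change $\chi$. The resonance behind Eq.~(\ref{obstruction}), $\omega_2=8\kappa$, is known from the study of algebraically special modes \cite{MvdB00}.

We now construct a smooth perturbation that violates this condition. Since $J$ is antilinear, multiplication by $i$ exchanges its two real eigenspaces on the quadrupole. So there is a quadrupole $Y\ne0$ with $JY=-24Y$. We use the GHP primed version of (ii), in which a potential $\Phi'$ generates a real vacuum perturbation with $\psi_0=\tho^4\bar\Phi'$ (Ref.~\cite{WKD24}, Eqs.~(34a) and (34b)).

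For angular dependence $\bar Y$, the Teukolsky equation for $\Phi'$ in the regular tetrad is a hyperbolic equation in $(U,V)$ with smooth coefficients. The lines $U=0$ and $V=0$ are characteristics. We solve it near the origin with the Goursat data $\Phi'=V^{10}\bar Y$ on $U=0$ and $\Phi'=0$ on $V=0$. We then cut off its Cauchy data on $t=0$ away from the bifurcation sphere and evolve them. The resulting vacuum perturbation is smooth at that sphere, and its data vanish at large $r$.

On the horizon, in the regular tetrad, $\tho=\kappa\partial_V$. Near $V=0$ the restriction of $\chi$ is thus a nonzero real multiple of $V^8Y$, in conflict with Eq.~(\ref{obstruction}). We have proved the last of our results.

\medskip\noindent{\bf Result 4.} {\it Let $|a|<M$. Among vacuum perturbations that are smooth at the bifurcation sphere and polynomially bounded, with their derivatives, at spatial infinity, the pair $(\Psi,\partial_t\Psi)$ at $t=0$ determines the perturbation of the exterior up to a nonradiative one. For $a=0$ there is such a perturbation that is not the sum of a nonradiative one and of any $h[\Phi]$ with $\mathcal O_+\Phi=0$ and $\Phi$ smooth at the bifurcation sphere.}

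\end{document}
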